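\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Spherical maximal functions over cross-polytopes]{Sharp estimates for discrete spherical maximal functions over high-dimensional cross-polytopes}
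\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider averages over the lattice points on the boundaries of cross-polytopes ($\ell^1$~spheres) in $\Z^d$. For every $p\in(1,\infty)$, every dimension $d$, and every nonempty set $E$ of radii, we show that the $\ell^p(\Z^d)$ norm of the associated maximal function is comparable to $\max\{1,2^{-d}|E|^{1/p}\}$, with constants depending only on $p$. Thus, a dimension-free estimate holds for all radii up to $2^{pd}$, and this range is optimal. Kosz, Niksi\'nski, and Wr\'obel had proved such an estimate for $p\ge 2$ and radii up to $d^{1-\varepsilon}$. Along the way, we obtain the dimension-free bound that they conjectured for the full maximal function over solid cross-polytopes.
\end{abstract}

\subjclass[2020]{42B25, 42B15}
\keywords{Discrete cross-polytopes, spherical maximal function, dimension-free estimates, broad--narrow decomposition}

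\maketitle

\section{Introduction}

\subsection{Statement of the results}

For $y\in\Z^d$ write $|y|_1\coloneqq|y_1|+\dots+|y_d|$. The discrete cross-polytope of radius $n\in\N_0$ and its boundary sphere are
\[
B_n^d\coloneqq\{y\in\Z^d:|y|_1\le n\},\qquad S_n^d\coloneqq\{y\in\Z^d:|y|_1=n\}.
\]
They give rise to the averages
\[
M_n^df(x)\coloneqq\frac1{|B_n^d|}\sum_{y\in B_n^d}f(x-y),\qquad
\cS_n^df(x)\coloneqq\frac1{|S_n^d|}\sum_{y\in S_n^d}f(x-y),
\]
and, for $E\subseteq\N_0$, to the maximal functions
\[
M_*^df\coloneqq\sup_{n\in\N_0}|M_n^df|,\qquad \cS_{*,E}^df\coloneqq\sup_{n\in E}|\cS_n^df|.
\]

The sphere $S_n^d$ is a union of $2^d$ flat faces. Because of this, in a fixed dimension the operator $\cS^d_{*,\N_0}$ is unbounded on $\ell^p(\Z^d)$ for every finite $p$. On the other hand, Kosz, Niksi\'nski, and Wr\'obel \cite[Theorem~1.15]{KNW} proved that the norm of $\cS^d_{*,E}$ is bounded independently of $d$ if $p\ge2$ and $E\subseteq[0,d^{1-\varepsilon}]$ for a fixed $\varepsilon>0$. The purpose of this paper is to locate the transition between these two behaviors. It turns out that the order of the norm can be determined for all $p\in(1,\infty)$, $d$, and $E$, and that it depends on $E$ only through its cardinality.

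\begin{theorem}\label{T1}
For every $p\in(1,\infty)$ there is a constant $C(p)$ such that for all $d\in\N$ and all nonempty sets $E\subseteq\N_0$ we have
\[
\max\bigg\{1,\frac{|E|^{1/p}}{2^d}\bigg\}\le\|\cS^d_{*,E}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}\le C(p)\max\bigg\{1,\frac{|E|^{1/p}}{2^d}\bigg\}.
\]
\end{theorem}

This immediately characterizes the sets of radii that admit dimension-free estimates.

\begin{corollary}\label{C1}
Let $p\in(1,\infty)$ and let $E_d\subseteq\N_0$, $d\in\N$, be nonempty. Then
\[
\sup_{d\in\N}\|\cS^d_{*,E_d}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}<\infty
\quad\Longleftrightarrow\quad
\sup_{d\in\N}2^{-pd}|E_d|<\infty.
\]
In particular, for all $d\in\N$ we have
\[
\Big\|\sup_{1\le n\le 2^{pd}}|\cS_n^df|\Big\|_{\ell^p(\Z^d)}\le C(p)\|f\|_{\ell^p(\Z^d)},\qquad f\in\ell^p(\Z^d),
\]
and $2^{pd}$ cannot be replaced by any sequence of larger order.
\end{corollary}

We deduce the upper bound in Theorem~\ref{T1} from a statement about individual radii. It says that all spherical averages of $f$ lie below one function of controlled norm, up to errors that are as small as the relative size of a single face.

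\begin{theorem}\label{T2}
For every $p\in(1,\infty)$ there is a constant $C(p)$ with the following property. If $d\in\N$ and $f\in\ell^p(\Z^d)$, then there exists $F\colon\Z^d\to[0,\infty)$ such that $\|F\|_{\ell^p(\Z^d)}\le C(p)\|f\|_{\ell^p(\Z^d)}$ and
\[
\big\|(|\cS_n^df|-F)_+\big\|_{\ell^p(\Z^d)}\le C(p)\,2^{-d}\|f\|_{\ell^p(\Z^d)},\qquad n\in\N_0.
\]
\end{theorem}

The first step toward Theorem~\ref{T2} is an estimate for thin shells, valid for all scales simultaneously. For $\delta\in(0,1]$ set
\[
\cT_\delta^df\coloneqq\sup_I\frac1{|I|}\sum_{m\in I}\cS_m^d|f|,
\]
where $I$ runs over all finite nonempty sets of consecutive nonnegative integers satisfying $|I|\ge\delta\max I$.

\begin{theorem}\label{T3}
For every $p\in(1,\infty)$ there are constants $C(p)$ and $c(p)\in(0,1]$ such that for all $d\in\N$ and $\delta\in(0,1]$ we have
\[
\|\cT_\delta^df\|_{\ell^p(\Z^d)}\le C(p)\big(1+\delta^{-2}e^{-c(p)d}\big)\|f\|_{\ell^p(\Z^d)},\qquad f\in\ell^p(\Z^d).
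\]
\end{theorem}

Shells of polynomially small thickness already suffice to control the solid averages. As a by-product, we therefore get the inequality conjectured in \cite[Section~1.2]{KNW}.

\begin{corollary}\label{C2}
For every $p\in(1,\infty)$ there is a constant $C(p)$ such that for all $d\in\N$ we have
\[
\|M_*^df\|_{\ell^p(\Z^d)}\le C(p)\|f\|_{\ell^p(\Z^d)},\qquad f\in\ell^p(\Z^d).
\]
\end{corollary}

\begin{remark}
We do not determine how the constants depend on $p$. However, interpolation with $\ell^\infty(\Z^d)$ shows that one universal constant bounds the norms of $M_*^d$ and of $\cS^d_{*,E}$ with $|E|\le4^d$ for all $p\ge2$.
\end{remark}

\begin{remark}
Theorem~\ref{T1} fails for $p=1$, even in the weak form. Indeed, let $f$ be the indicator function of $\{0\}$ and let $E=\{0,\dots,N\}$. Then $\cS^d_{*,E}f\ge|S_N^d|^{-1}$ on $B_N^d$, so the weak type $(1,1)$ constant is at least $|B_N^d|/|S_N^d|$. By \eqref{eq:large count} below, this ratio is at least a constant multiple of $N/d$ when $N\ge2d^2$.
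\end{remark}

\subsection{Historical background and related results}

Stein \cite{St} (see also \cite{StStr}) discovered that the Hardy--Littlewood maximal operator over Euclidean balls is bounded on $L^p(\R^d)$, $p>1$, uniformly in $d$. Bourgain \cite{B1,B2} and Carbery \cite{Car} treated all symmetric convex bodies for $p>3/2$, and M\"uller \cite{Mul} reached all $p>1$ for a class of bodies containing the cross-polytopes.

The discrete theory begins with the work of Bourgain, Mirek, Stein, and Wr\'obel \cite{BMSW}. The paper closest to ours is \cite{KNW}. Besides the spherical estimate quoted above, whose proof builds on \cite{NW}, it contains a uniform count of $B_n^d$ and $S_n^d$, as well as dimension-free maximal estimates for $M_n^d$ in three regimes: $n\ge cd^{3/2}$ with $p>1$, $n\le d^{1-\varepsilon}$ with $p\ge2$, and dyadic $n$ with $p\ge2$. Niksi\'nski \cite{Ni} extended the last two results to all $1$-symmetric convex bodies.

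More recently, Hormozi, Niksi\'nski, and Wr\'obel \cite{HNW} proved dimension-free bounds for the full maximal functions over discrete Euclidean balls ($p>1$) and spheres ($p\ge2$, $d\ge5$); for balls see also Jin and Su \cite{JS}. Both papers compare the averages with the discrete Gaussians studied by Mirek, Szarek, and Wr\'obel \cite{MSW1}, who also settled the case of discrete cubes \cite{MSW2}. For Hamming spheres in $\{0,1\}^d$, dimension-free bounds are due to Harrow, Kolla, and Schulman \cite{HKS} and to Krause \cite{Kra}. No restriction on the number of radii appears in these results. The threshold in Corollary~\ref{C1} is caused by the flatness of the faces. For other maximal operators built from flat faces, in a fixed dimension, we refer to Olivo and Shmerkin \cite{OS}.

\subsection{Structure of the article and methods}

Section~\ref{sec:kernels} concerns the product kernels $z^{|y|_1}$. For real $z$ we prove a maximal inequality by Rota's martingale method \cite{Rota}, and then we extend it to complex $z$ near the positive axis.

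In Section~\ref{sec:shells} we prove Theorem~\ref{T3} and Corollary~\ref{C2}. We apply Cauchy's formula on the circle through the saddle point that was used for counting in \cite{KNW}. The comparison with product kernels, the splitting of the circle at angles of order $1-|z|$, and the treatment of parity all have counterparts in the Euclidean arguments of \cite{HNW,JS}. Unlike these papers, we do not expand the integrand around the saddle point. Estimating it directly leaves an exponentially small error, which we need later.

Section~\ref{sec:faces} contains the geometric part of the proof, which produces the sharp factor $2^{-d}$. A sum over the faces either is controlled by its largest term or comes from $k$-tuples of faces with linearly independent normals. This is a form of the broad--narrow decomposition of Bourgain and Guth \cite{BG}, and it serves as a substitute for Rosenthal's inequality \cite{Ros}. Its constants do not depend on $d$, since a subspace of bounded dimension contains boundedly many sign vectors. We use the decomposition twice, once for the adjoint operators and once for the operators themselves.

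In Section~\ref{sec:full} we prove Theorems~\ref{T1} and~\ref{T2}. The multilinear estimates lose powers of $d$, so we first remove a smooth part of $f$, to which Theorem~\ref{T3} applies. What remains is exponentially small on a typical face, and this absorbs the losses.

\subsection{Notation}

We write $\N\coloneqq\{1,2,\dots\}$, $\N_0\coloneqq\N\cup\{0\}$, $[d]\coloneqq\{1,\dots,d\}$, $a_+\coloneqq\max\{a,0\}$, and $p'\coloneqq p/(p-1)$. The standard basis of $\Z^d$ is $\be_1,\dots,\be_d$. The superscript $d$ is usually dropped. We abbreviate the $\ell^p(\Z^d)$ norm to $\|\cdot\|_p$, operator norms to $\|\cdot\|_{p\to p}$, and $\sum_xf(x)g(x)$ to $\langle f,g\rangle$.

The notation $X\lesssim Y$ means $X\le CY$ with a universal $C$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Subscripts indicate permitted dependence on parameters. Likewise, $c$ and $c_p$ denote positive constants that may change from line to line. No implicit constant depends on $d$.

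The Fourier transform is $\widehat f(\xi)\coloneqq\sum_xf(x)e^{-ix\cdot\xi}$ for $\xi\in[-\pi,\pi]^d$. For $t\in\R$ we let $\|t\|$ be the distance from $t$ to $2\pi\Z$.

We use the Marcinkiewicz interpolation theorem in the following form. For every $p\in(1,\infty)$ there is $\kappa(p)\in(0,1]$ such that if a sublinear operator $T$ satisfies $\|T\|_{q\to q}\lesssim_qA$ for all $q\in(1,\infty)$, and $\|T\|_{2\to2}\lesssim\tau A$, then
\begin{equation}\label{eq:interp}
\|T\|_{p\to p}\lesssim_p\tau^{\kappa(p)}A.
\end{equation}

\section{Product kernels and a lattice point count}\label{sec:kernels}

For $z=re^{i\theta}$ with $r\in(0,1)$ let
\[
h(z)\coloneqq\frac{1+z}{1-z},\qquad w(z)\coloneqq\frac z{(1-z)^2},\qquad\varphi_r(\theta)\coloneqq\frac{h(z)}{h(r)},
\]
and define
\[
U_zf(x)\coloneqq h(r)^{-d}\sum_{y\in\Z^d}z^{|y|_1}f(x-y).
\]
The kernel of $U_r$ is a probability measure, and $|U_zf|\le U_r|f|$. Summing geometric series, we get
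\[
\sum_{k\in\Z}z^{|k|}e^{-ikt}=\frac{h(z)}{1+2w(z)(1-\cos t)}=\frac{h(ze^{it})+h(ze^{-it})}2.
\]
Hence, with $\lambda_j\coloneqq2-2\cos\xi_j$, the multiplier of $U_z$ has the two forms
\begin{equation}\label{eq:mult}
u_z(\xi)=\varphi_r(\theta)^d\prod_{j\in[d]}\frac1{1+w(z)\lambda_j}=\prod_{j\in[d]}\frac{\varphi_r(\theta+\xi_j)+\varphi_r(\theta-\xi_j)}2.
\end{equation}
Moreover,
\begin{equation}\label{eq:phi}
|\varphi_r(t)|\le\frac{1-r}{|1-re^{it}|}=\big(1+2w(r)(1-\cos t)\big)^{-1/2}.
\end{equation}
If $|\theta|\le\pi/2$, then $\cos(\theta+\xi_j)+\cos(\theta-\xi_j)\le2\cos\theta$, so one of the two cosines on the left is at most $\cos\theta$. By \eqref{eq:phi}, every factor in the last product of \eqref{eq:mult} then has modulus at most $\frac12+\frac12(1+w(r)\theta^2/2)^{-1/2}$. Therefore,
\begin{equation}\label{eq:decay}
\sup_\xi|u_{re^{i\theta}}(\xi)|\le\exp\big(-cd\min\{1,w(r)\theta^2\}\big),\qquad|\theta|\le\pi/2.
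\end{equation}

We begin with real parameters.

\begin{lemma}\label{lem:rota}
For $p\in(1,\infty)$ we have $\|\sup_{0<r<1}|U_rf|\|_p\le p'\|f\|_p$.
\end{lemma}

\begin{proof}
By continuity in $r$ and monotone convergence, it suffices to consider finitely many parameters $r_1<\dots<r_m$. Set $r_0\coloneqq0$. Let $Z_1,\dots,Z_m$ be independent $\Z^d$-valued random vectors on a probability space $\Omega$, where $Z_l$ has the symmetric compound Poisson law with characteristic function
\[
\exp\bigg(\sum_{j\in[d]}\sum_{k\in\N}\frac{r_l^k-r_{l-1}^k}k\big(\cos(k\xi_j)-1\big)\bigg).
\]
Let $\nu_l$ be the law of $Z_1+\dots+Z_l$. Since
\[
\sum_{k\in\N}\frac{r^k}k\big(\cos(kt)-1\big)=\log\frac{1-r}{|1-re^{it}|},
\]
it follows from \eqref{eq:mult} and the identity in \eqref{eq:phi} that $U_{r_l}f=\nu_l*\nu_l*f$.

Equip $\Z^d\times\Omega$ with the product of the counting measure and the probability. Let $X_0$ be the projection onto $\Z^d$ and let $X_l\coloneqq X_0+Z_1+\dots+Z_l$. The $\sigma$-algebras $\mathcal F_l$ generated by $X_l,Z_{l+1},\dots,Z_m$ decrease with $l$, and the measure is $\sigma$-finite on each of them. By translation invariance, $(X_l,Z_1,\dots,Z_m)$ has the same distribution as $(X_0,Z_1,\dots,Z_m)$. Thus, $\E[f(X_0)\,|\,\mathcal F_l]=\nu_l*f(X_l)$, and the symmetry of $\nu_l$ gives
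\[
U_{r_l}f(X_0)=\E\big[\,\E[f(X_0)\,|\,\mathcal F_l]\,\big|\,X_0\big].
\]
We conclude by Jensen's inequality and Doob's maximal inequality.
\end{proof}

For $\Rea\zeta>0$ let $\cR_\zeta$ be the operator with multiplier $\rho_\zeta(\xi)\coloneqq\prod_{j\in[d]}(1+\zeta\lambda_j)^{-1}$.

\begin{lemma}\label{lem:sector}
We have $\|\sup_{|\arg\zeta|\le\pi/6}|\cR_\zeta f|\|_2\lesssim\|f\|_2$.
\end{lemma}

\begin{proof}
Let $\Lambda\coloneqq\lambda_1+\dots+\lambda_d$. If $|\arg\zeta|\le\pi/3$, then
\[
|1-\rho_\zeta|\le|\zeta|\Lambda,\qquad|\rho_\zeta|\le(1+|\zeta|\Lambda/2)^{-1}.
\]
For $m\in\Z$ let $\gamma_m$ be the boundary of $\{2^{m-1}\le|\zeta|\le2^{m+2},\ |\arg\zeta|\le\pi/3\}$. For $\zeta\in\gamma_m$ we obtain $|\rho_\zeta-\rho_{2^m}|\lesssim\min\{2^m\Lambda,(2^m\Lambda)^{-1}\}$. The function $\zeta\mapsto\cR_\zeta f(x)$ is holomorphic. Applying Cauchy's formula on $\gamma_m$ when $2^m\le|\zeta|\le2^{m+1}$, we get
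\[
\sup_{|\arg\zeta|\le\pi/6}|\cR_\zeta f|^2\lesssim\sup_{m\in\Z}|\cR_{2^m}f|^2+\sum_{m\in\Z}2^{-m}\int_{\gamma_m}|\cR_\zeta f-\cR_{2^m}f|^2\,|{\rm d}\zeta|.
\]
The first term is handled by Lemma~\ref{lem:rota}, since $\cR_{w(r)}=U_r$ and $w$ maps $(0,1)$ onto $(0,\infty)$. The second one is handled by Plancherel's theorem.
\end{proof}

Set $\sigma(r)\coloneqq\sqrt{dw(r)}$. The main contribution to Cauchy's integral will be controlled by
\[
\cU f\coloneqq\sup_{0<r<1}\sigma(r)\int_{|\theta|<(1-r)/8}|U_{re^{i\theta}}f|\dd\theta.
\]

\begin{proposition}\label{prop:major}
For $p\in(1,\infty)$ we have $\|\cU f\|_p\lesssim_p\|f\|_p$.
\end{proposition}

\begin{proof}
The substitution $\theta=s/\sigma(r)$ gives $\cU f\le\int_\R V_sf\dd s$, where
\[
V_sf\coloneqq\sup\big\{|U_{re^{is/\sigma(r)}}f|:0<r<1,\ |s|/\sigma(r)<(1-r)/8\big\}
\]
and the empty supremum is $0$. By Lemma~\ref{lem:rota}, $\|V_s\|_{q\to q}\le q'$ for all $q\in(1,\infty)$.

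Let $z=re^{i\theta}$ with $\theta=s/\sigma(r)$ and $|\theta|<(1-r)/8$. Then $|z-r|\le(1-r)/8$, so $|\arg w(z)|\le\frac18+2\arcsin\frac18<\frac\pi6$. Also, $w(r)\theta^2\le1$, so \eqref{eq:decay} yields $|u_z(0)|\le e^{-cs^2}$. Since $U_z=u_z(0)\cR_{w(z)}$ by \eqref{eq:mult}, Lemma~\ref{lem:sector} implies $\|V_s\|_{2\to2}\lesssim e^{-cs^2}$. Now \eqref{eq:interp} gives $\|V_s\|_{p\to p}\lesssim_pe^{-c_ps^2}$, and it remains to integrate in $s$.
\end{proof}

For $n\in\N$ we choose the radius of the circle as in \cite{KNW}, namely
\[
\alpha\coloneqq\frac nd,\qquad r_n\coloneqq\frac{\sqrt{1+\alpha^2}-1}\alpha,\qquad\sigma_n\coloneqq\sigma(r_n).
\]
Then $2r_n/(1-r_n^2)=\alpha$, $r_n^{-1}=\alpha^{-1}+\sqrt{1+\alpha^{-2}}$, and $w(r_n)=\frac\alpha2(\alpha+\sqrt{1+\alpha^2})$. In particular,
\begin{equation}\label{eq:saddle}
r_n\ge e^{-d/n},\qquad dr_n\ge\tfrac13\min\{n,d\},\qquad w(r_n)\ge(n/d)^2,\qquad\tfrac12\le\sigma_n\le2n.
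\end{equation}
If a random vector $Y$ is distributed according to the kernel of $U_{r_n}$, then differentiating $\log h$ gives
\begin{equation}\label{eq:moments}
\E|Y|_1=\frac{2dr_n}{1-r_n^2}=n,\qquad\Var|Y|_1=\frac{2dr_n(1+r_n^2)}{(1-r_n^2)^2}\le2\sigma_n^2.
\end{equation}

For $n\le d$ the next lemma is a part of \cite[Theorem~1.4]{KNW}. We need it for all $n$, so we include a proof, which uses a standard entropy argument for log-concave distributions.

\begin{lemma}\label{lem:count}
For all $d,n\in\N$ we have $|S_n|\gtrsim\sigma_n^{-1}h(r_n)^dr_n^{-n}$.
\end{lemma}

\begin{proof}
Let $r=r_n$ and $a_m\coloneqq\mathbb P(|Y|_1=m)=h(r)^{-d}r^m|S_m|$. The sequence $(a_m)$ is the $d$-fold convolution of $h(r)^{-1}(1,2r,2r^2,\dots)$. Convolutions of positive log-concave sequences are log-concave \cite{Hog}, so $m\mapsto\log a_m$ extends to a concave function on $[0,\infty)$. By \eqref{eq:moments} and Jensen's inequality, $\log a_n\ge\sum_ma_m\log a_m$. Another application of Jensen's inequality gives
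\[
\sum_ma_m\log\frac{e^{-(m-n)^2/\sigma_n^2}}{a_m}\le\log\sum_me^{-(m-n)^2/\sigma_n^2}\le\log(1+\sqrt\pi\,\sigma_n).
\]
Using the variance bound in \eqref{eq:moments}, we get $\log a_n\ge-2-\log(1+\sqrt\pi\,\sigma_n)$. Since $\sigma_n\ge\frac12$, the lemma follows.
\end{proof}

We also need some elementary facts. The sequence $|S_n|$ is nondecreasing in $n$, and counting the points orthant by orthant gives
\begin{equation}\label{eq:binomial}
2^d\binom{n-1}{d-1}\le|S_n^d|\le2^d\binom{n+d-1}{d-1},\qquad d,n\in\N.
\end{equation}
Consequently, with $v_n\coloneqq n^{d-1}/(d-1)!$, we have
\begin{equation}\label{eq:large count}
e^{-1}2^dv_n\le|S_n|\le e\,2^dv_n,\qquad n\ge d^2.
\end{equation}

\section{Thin shells -- proof of Theorem~\ref{T3}}\label{sec:shells}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $f\ge0$. Replacing $\delta$ by a number in $[\delta/(2d),\delta/d]$ increases $\cT_\delta f$, and the resulting factor $4d^2$ in the estimate can be absorbed by decreasing $c(p)$. Hence, we may assume that $1/\delta$ is a power of two and $1/\delta\ge d$.

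We partition $\N_0$ into cells. These are the singletons $\{n\}$ with $n<1/\delta$ and, for each $2^j\ge1/\delta$, the $1/\delta$ consecutive intervals of length $\delta2^j$ that make up $[2^j,2^{j+1})$. Let $I$ be as in the definition of $\cT_\delta$. Each cell that meets $I$ has at most $|I|$ elements, so the union of these cells has at most $3|I|$ elements. At the cost of a factor $3$, we may thus take the supremum over cells only. The cell $\{0\}$ contributes $f$.

\smallskip\noindent{\bf 1) Cells below $1/\delta$.}
Let $1\le n<1/\delta$ and $r=r_n$. By orthogonality,
\[
\cS_nf=\frac{h(r)^dr^{-n}}{2\pi|S_n|}\int_{-\pi}^\pi e^{-in\theta}U_{re^{i\theta}}f\dd\theta.
\]
For $\chi(x)\coloneqq(-1)^{x_1+\dots+x_d}$ we have $U_{-z}f=\chi U_z(\chi f)$. Hence, by Lemma~\ref{lem:count} and \eqref{eq:saddle},
\[
\cS_nf\lesssim\sum_{g\in\{f,\chi f\}}\bigg(\cU g+n\int_{(1-r)/8\le|\theta|\le\pi/2}|U_{re^{i\theta}}g|\dd\theta\bigg).
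\]
In the last integral $w(r)\theta^2\ge r/64$. Thus, \eqref{eq:decay} and \eqref{eq:saddle} give
\begin{equation}\label{eq:minor}
\sup_\xi|u_{r_ne^{i\theta}}(\xi)|\le e^{-c\min\{n,d\}},\qquad(1-r_n)/8\le|\theta|\le\pi/2,
\end{equation}
and this holds for every $n\in\N$. The operators $U_z$ are contractions on every $\ell^q(\Z^d)$, so $\|U_{re^{i\theta}}\|_{p\to p}\lesssim_pe^{-c_p\min\{n,d\}}$ for these $\theta$. By Proposition~\ref{prop:major},
\begin{align*}
\Big\|\sup_{1\le n<1/\delta}\cS_nf\Big\|_p
&\lesssim_p\Big(1+\sum_{1\le n<1/\delta}ne^{-c_p\min\{n,d\}}\Big)\|f\|_p\\
&\lesssim_p\big(1+\delta^{-2}e^{-c_pd}\big)\|f\|_p.
\end{align*}

\smallskip\noindent{\bf 2) Reduction for the remaining cells.}
Consider a cell $[n,n+\ell)$ with $n\ge1/\delta\ge d$ and let $r=r_n$. We have $\delta n/2\le\ell\le\delta n\le n/d$, so $r^\ell\ge e^{-1}$ by \eqref{eq:saddle}. The quantity
\[
\int_\R(1-\ell|\theta|)_+e^{im\theta}\dd\theta=\frac1\ell\bigg(\frac{\sin(m/(2\ell))}{m/(2\ell)}\bigg)^2
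\]
is nonnegative for all $m$ and is $\gtrsim1/\ell$ for $|m|\le\ell$. We use this with $m=|y|_1-n$. Since the sizes of the spheres are nondecreasing, we obtain
\[
\frac1\ell\sum_{n\le m<n+\ell}\cS_mf\lesssim\frac{h(r)^dr^{-n}}{|S_n|}\int_\R(1-\ell|\theta|)_+e^{-in\theta}U_{re^{i\theta}}f\dd\theta.
\]
By Lemma~\ref{lem:count}, the right-hand side is $\lesssim\sigma_n\int_{|\theta|\le1/\ell}|U_{re^{i\theta}}f|\dd\theta$. In the part of this integral where $|\theta|\ge(1-r)/8$ we substitute $\theta=s/n$ and use $\sigma_n\le2n$. This yields
\begin{equation}\label{eq:cell}
\frac1\ell\sum_{n\le m<n+\ell}\cS_mf\lesssim\cU f+\int_{|s|\le2/\delta}W_sf\dd s.
\end{equation}
Here $W_sf\coloneqq\sup_{n\in\mathcal N_s}|U_{z_n}f|$, where $z_n\coloneqq r_ne^{is/n}$ and $\mathcal N_s$ is the set of those left endpoints $n\ge1/\delta$ of cells for which $(1-r_n)/8\le|s|/n\le1$.

\smallskip\noindent{\bf 3) Estimate for $W_s$.}
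Fix $|s|\le2/\delta$. For $n\in\mathcal N_s$ set
\[
\psi_n(\xi)\coloneqq u_{z_n}(\xi)-u_{z_n}(0)u_{r_n}(\xi),
\]
and let $t\coloneqq\max_j|\xi_j|\in(0,\pi]$. We claim that
\[
|\psi_n(\xi)|\lesssim\min\big\{e^{-cd},\,nt,\,(\delta nt)^{-1}\big\}.
\]
The first bound follows from \eqref{eq:minor}. The second one holds since, by \eqref{eq:moments}, $|u_z(\xi)-u_z(0)|\le\E|Y\cdot\xi|\le nt$ whenever $|z|=r_n$. The third one is trivial unless $nt\ge4/\delta$. In that case choose $j$ with $|\xi_j|=t$. For $\theta\in\{0,s/n\}$ we have $|\theta|\le t/2$, so $\|\theta\pm\xi_j\|\ge t/2$. By \eqref{eq:phi} and \eqref{eq:saddle}, the $j$-th factor in the last product of \eqref{eq:mult} has modulus $\lesssim d/(nt)\le(\delta nt)^{-1}$, while the other factors have modulus at most $1$. This proves the claim.

In particular, $|\psi_n(\xi)|^2\lesssim\delta^{-1}e^{-cd}\min\{nt,(nt)^{-1}\}$. Each dyadic block contains at most $1/\delta$ elements of $\mathcal N_s$, hence
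\[
\sum_{n\in\mathcal N_s}|\psi_n(\xi)|^2\lesssim\delta^{-2}e^{-cd}.
\]
Plancherel's theorem, the bound $|u_{z_n}(0)|\le e^{-cd}$, and Lemma~\ref{lem:rota} now give $\|W_s\|_{2\to2}\lesssim\delta^{-1}e^{-cd/2}$. Lemma~\ref{lem:rota} also gives $\|W_s\|_{q\to q}\le q'$ for all $q\in(1,\infty)$. By \eqref{eq:interp} with $A=\delta^{-1}$, we get $\|W_s\|_{p\to p}\lesssim_p\delta^{-1}e^{-c_pd}$. We finish the proof by inserting this and Proposition~\ref{prop:major} into \eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $\delta\coloneqq1/(2d^2)$. Going down from $n$, partition $\{0,\dots,n\}$ into intervals of the form $I=\{a-\lfloor\delta a\rfloor,\dots,a\}$. Each of them satisfies $|I|\ge\delta\max I$. If $a<2d^2$, then $I$ is a singleton. Otherwise $I\subseteq[d^2,\infty)$, and \eqref{eq:large count} shows that $|S_m|\approx|S_a|$ for all $m\in I$. In both cases
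\[
\sum_{m\in I}|S_m|\,\cS_m|f|\lesssim\Big(\sum_{m\in I}|S_m|\Big)\cT_\delta f.
\]
Summing over the intervals gives $|M_nf|\lesssim\cT_\delta f$, and Theorem~\ref{T3} applies.
\end{proof}

\section{Averages over faces}\label{sec:faces}

Throughout this section $d\ge4$ and $n\ge d^3$. The letter $\omega$ always denotes a vector in $\{-1,1\}^d$. For $a\in\{0,1,2\}$ define
\[
\Delta_{\omega,n}^{(a)}\coloneqq\big\{y\in\Z^d:\omega\cdot y=n\text{ and }\omega_iy_i\ge-an/d^2\text{ for all }i\in[d]\big\}
\]
and
\[
A_{\omega,n}^{(a)}f(x)\coloneqq\frac1{v_n}\sum_{y\in\Delta_{\omega,n}^{(a)}}f(x-y).
\]
The sets $\Delta_{\omega,n}^{(0)}$ are the faces of $S_n$. By \eqref{eq:large count},
\begin{equation}\label{eq:faces}
\cS_nf\le e\,2^{-d}\sum_\omega A_{\omega,n}^{(0)}f,\qquad f\ge0.
\end{equation}
We mostly work with $A_{\omega,n}\coloneqq A_{\omega,n}^{(1)}$. Since
\[
|\Delta_{\omega,n}^{(1)}|=\binom{n+d\lfloor n/d^2\rfloor+d-1}{d-1}\le(1+2/d)^{d-1}v_n,
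\]
this operator has norm at most $e^2$ on every $\ell^q(\Z^d)$. We also need the solid simplices
\[
\Gamma_\omega\coloneqq\big\{y\in\R^d:\omega\cdot y\le d^2+d\text{ and }\omega_iy_i\ge-2\text{ for all }i\in[d]\big\}
\]
and the operators
\[
K_{\omega,n}f(x)\coloneqq\frac1{nv_n}\sum_{y\in(n/d^2)\Gamma_\omega\cap\Z^d}f(x-y),\qquad K_{\omega,*}f\coloneqq\sup_{n\ge d^3}K_{\omega,n}|f|.
\]
The adjoints of $A_{\omega,n}$ and $K_{\omega,n}$ are $A_{-\omega,n}$ and $K_{-\omega,n}$, respectively.

For solid averages, the crude bound given by the method of rotations (cf.~\cite{StStr}) will be enough.

\begin{lemma}\label{lem:rot}
Let $m\in\N$ and $q\in(1,\infty)$. If a convex body $\Gamma\subseteq\R^m$ contains $[-1,1]^m$, then
\[
\bigg\|\sup_{t\ge m}\frac1{\Vol(t\Gamma)}\sum_{y\in t\Gamma\cap\Z^m}|f(\,\cdot-y)|\bigg\|_{\ell^q(\Z^m)}\lesssim_qm\|f\|_{\ell^q(\Z^m)}.
\]
In particular, $\|K_{\omega,*}\|_{q\to q}\lesssim_q1$.
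\end{lemma}

\begin{proof}
Extend $|f|$ to a function $\tilde f$ on $\R^m$ that is constant on the cubes $x+[-\frac12,\frac12)^m$, $x\in\Z^m$. Since $t\Gamma+[-1,1]^m\subseteq(t+1)\Gamma$, for every $x'$ in the cube around $x$ we have
\[
\sum_{y\in t\Gamma\cap\Z^m}|f(x-y)|\le\int_{(t+1)\Gamma}\tilde f(x'-y)\dd y.
\]
If $t\ge m$, then $\Vol((t+1)\Gamma)\le e\Vol(t\Gamma)$. Polar coordinates provide a probability measure $\nu$ on $\partial\Gamma$ such that for every $u>0$ we have
\[
\frac1{\Vol(u\Gamma)}\int_{u\Gamma}\tilde f(x'-y)\dd y=m\int_{\partial\Gamma}\int_0^1\tilde f(x'-us\eta)s^{m-1}\dd s\dd\nu(\eta).
\]
The inner integral is dominated by the one-dimensional maximal function in the direction $\eta$, and the first assertion follows from Minkowski's inequality. For the second one, note that $n/d^2\ge d$ and
\[
\Vol\big((n/d^2)\Gamma_\omega\big)=(1+3/d)^dn^d/d!\le e^3nv_n/d.\qedhere
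\]
\end{proof}

For an integer $k\ge2$ and nonnegative numbers $a_\omega$ define
\[
\Br_k[a_\omega]\coloneqq\Big(\sum_{\omega^1,\dots,\omega^k}a_{\omega^1}\cdots a_{\omega^k}\Big)^{1/k},
\]
where the sum is over all linearly independent ordered $k$-tuples of vectors in $\{-1,1\}^d$. For families of functions, $\Br_k$ is taken pointwise.

\begin{lemma}\label{lem:bn}
We have $\sum_\omega a_\omega\le2^k\max_\omega a_\omega+2\Br_k[a_\omega]$.
\end{lemma}

\begin{proof}
A subspace of dimension $m$ projects injectively onto some $m$ coordinates, so it contains at most $2^m$ sign vectors (cf.~\cite{Odl}). Suppose that $\Sigma\coloneqq\sum_\omega a_\omega$ exceeds $2^k\max_\omega a_\omega$. Then the vectors outside any given subspace of dimension at most $k-1$ have total weight at least $\Sigma/2$. Summing successively over $\omega^k,\omega^{k-1},\dots,\omega^1$, we obtain $\Br_k[a_\omega]^k\ge(\Sigma/2)^k$.
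\end{proof}

Let $s_n$ be the largest power of two not exceeding $n/d^2$, and let $\cQ_n$ be the partition of $\Z^d$ into the cubes $s_nz+\{0,\dots,s_n-1\}^d$, $z\in\Z^d$. On these cubes, the multilinear term is controlled by solid averages.

\begin{lemma}\label{lem:multi}
Let $g_\omega\colon\Z^d\to[0,\infty)$ for each $\omega$. If $Q\in\cQ_n$ and $x'\in Q$, then
\[
\bigg(\frac1{|Q|}\sum_{x\in Q}\Br_k[A_{\omega,n}g_\omega(x)]^k\bigg)^{1/k}\le2d^2\sum_\omega K_{\omega,n}g_\omega(x').
\]
\end{lemma}

\begin{proof}
For $t\in\Z$ let $H_\omega(t)$ be the sum of $v_n^{-1}g_\omega(z)$ over all $z\in\Z^d$ such that $x'-z\in(n/d^2)\Gamma_\omega$ and $\omega\cdot z=t-n$. Then $\sum_tH_\omega(t)=nK_{\omega,n}g_\omega(x')$. For $x\in Q$, the coordinates of $x$ and $x'$ differ by at most $n/d^2$. Therefore, $x-z\in\Delta^{(1)}_{\omega,n}$ implies $x'-z\in(n/d^2)\Gamma_\omega$, and so
\[
A_{\omega,n}g_\omega(x)\le H_\omega(\omega\cdot x),\qquad x\in Q.
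\]
Let $\omega^1,\dots,\omega^k$ be linearly independent. The matrix with these rows has an invertible $k\times k$ submatrix. Hence, the map $x\mapsto(\omega^1\cdot x,\dots,\omega^k\cdot x)$ takes each value at most $s_n^{d-k}$ times on $Q$. It follows that
\[
\frac1{|Q|}\sum_{x\in Q}\prod_{l\in[k]}H_{\omega^l}(\omega^l\cdot x)\le s_n^{-k}\prod_{l\in[k]}\sum_{t\in\Z}H_{\omega^l}(t)=\prod_{l\in[k]}\frac n{s_n}K_{\omega^l,n}g_{\omega^l}(x').
\]
Since $n/s_n\le2d^2$, it remains to sum over the $k$-tuples.
\end{proof}

We now derive the two estimates that match the two terms in Lemma~\ref{lem:bn}. The point of the first one is that the sum of $2^d$ terms in \eqref{eq:narrow} costs no more than a single term.

\begin{proposition}\label{prop:narrow}
Let $p\in(1,\infty)$ and let $f\in\ell^p(\Z^d)$ be nonnegative. There exists $F_1\ge0$ such that $\|F_1\|_p\lesssim_pd^22^{d/p}\|f\|_p$ and
\begin{equation}\label{eq:narrow}
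\sum_\omega\big\|(A_{\omega,n}f-F_1)_+\big\|_p^p\lesssim_p\|f\|_p^p,\qquad n\ge d^3.
\end{equation}
\end{proposition}

\begin{proof}
Let $k\coloneqq\lfloor p'\rfloor+1$, so that $k'<p$. Define
\[
f^\sharp(x)\coloneqq\sup\bigg\{\Big(\frac1{|Q|}\sum_{z\in Q}f(z)^{k'}\Big)^{1/k'}:x\in Q\in\cQ_n,\ n\ge d^3\bigg\}.
\]
The partitions $\cQ_n$ are nested, so Doob's inequality on $\ell^{p/k'}(\Z^d)$ gives $\|f^\sharp\|_p\lesssim_p\|f\|_p$. Set
\[
F_1\coloneqq4d^2\max_\omega K_{\omega,*}f^\sharp.
\]
The bound for $\|F_1\|_p$ follows from Lemma~\ref{lem:rot} once we replace the maximum by the $\ell^p$ sum over $\omega$.

Fix $n\ge d^3$. Denote the left-hand side of \eqref{eq:narrow}, which is finite, by $\Sigma$, and let $g_\omega\coloneqq(A_{\omega,n}f-F_1)_+^{p-1}$. Then
\[
\Sigma=\sum_\omega\|g_\omega\|_{p'}^{p'}=\sum_\omega\langle A_{\omega,n}f-F_1,g_\omega\rangle.
\]
Passing to adjoints and using Lemma~\ref{lem:bn}, we obtain
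\[
\sum_\omega\langle A_{\omega,n}f,g_\omega\rangle\le2^k\big\langle f,\max_\omega A_{\omega,n}g_{-\omega}\big\rangle+2\big\langle f,\Br_k[A_{\omega,n}g_{-\omega}]\big\rangle.
\]
By H\"older's inequality, the first term on the right is at most
\[
2^k\|f\|_p\Big(\sum_\omega\|A_{\omega,n}g_{-\omega}\|_{p'}^{p'}\Big)^{1/p'}\le2^ke^2\|f\|_p\,\Sigma^{1/p'}.
\]
For the second term, we apply H\"older's inequality with exponents $k'$ and $k$ on each $Q\in\cQ_n$, and then Lemma~\ref{lem:multi} averaged over $x'\in Q$. This bounds the term by
\[
4d^2\sum_\omega\langle f^\sharp,K_{\omega,n}g_{-\omega}\rangle=4d^2\sum_\omega\langle K_{\omega,n}f^\sharp,g_\omega\rangle\le\sum_\omega\langle F_1,g_\omega\rangle.
\]
Thus, $\Sigma\le2^ke^2\|f\|_p\,\Sigma^{1/p'}$, which gives \eqref{eq:narrow}.
\end{proof}

\begin{proposition}\label{prop:broad}
Let $p\in(1,\infty)$ and let $k>p$ be an integer. For nonnegative $g_\omega\in\ell^p(\Z^d)$ set
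\begin{equation}\label{eq:mu}
\mu\coloneqq2d^2\,2^{-d}\sum_\omega K_{\omega,*}g_\omega.
\end{equation}
Then for all $\beta>0$ and $n\ge d^3$ we have
\[
\big\|\big(2^{-d}\Br_k[A_{\omega,n}g_\omega]-\beta\mu\big)_+\big\|_p\le\beta^{1-k/p}\|\mu\|_p.
\]
\end{proposition}

\begin{proof}
Write $b\coloneqq2^{-d}\Br_k[A_{\omega,n}g_\omega]$ and, for $Q\in\cQ_n$, let $\mu_Q\coloneqq\min_Q\mu$. Lemma~\ref{lem:multi} gives $\sum_Qb^k\le|Q|\mu_Q^k$. If $\mu_Q=0$, then $b$ vanishes on $Q$. Otherwise,
\[
\sum_Q(b-\beta\mu)_+^p\le(\beta\mu_Q)^{p-k}\sum_Qb^k\le\beta^{p-k}|Q|\mu_Q^p\le\beta^{p-k}\sum_Q\mu^p.
\]
We conclude by summing over $Q$.
\end{proof}

\section{Arbitrary sets of radii -- proof of Theorems~\ref{T1} and~\ref{T2}}\label{sec:full}

Fix $p\in(1,\infty)$, let $c(p)\in(0,1]$ be the constant from Theorem~\ref{T3}, and set
\[
\delta\coloneqq2^{-\lfloor c(p)d/4\rfloor},\qquad\delta_0\coloneqq\delta/d^3.
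\]
Then
\begin{equation}\label{eq:delta}
\delta_0^{-2}e^{-c(p)d}\le d^6e^{-c(p)d/2}\lesssim_p1.
\end{equation}
For $d$ bounded in terms of $p$, Theorem~\ref{T2} holds with $F=0$. Until its proof is complete, we therefore assume that $d\ge4$ and $1/\delta\ge d$.

Let $\mathcal L$ be the set of powers of two that are at least $1/\delta$. For $L\in\mathcal L$ we introduce two averages, with $t,t_2,\dots,t_d$ ranging over integers:
\begin{align*}
G_{\omega,L}f(x)&\coloneqq\frac1{(2L+1)^{d-1}}\sum_{|t_2|,\dots,|t_d|\le L}f\Big(x-\sum_{i=2}^dt_i(\omega_i\be_i-\omega_1\be_1)\Big),\\
\Phi_Lf(x)&\coloneqq\frac1{2\delta L+1}\sum_{|t|\le\delta L}f(x-2t\be_1).
\end{align*}
The first acts parallel to the face with normal $\omega$. The second is much shorter and is transversal to all faces. Its steps are even because no face average produces cancellation at the frequency $(\pi,\dots,\pi)$.

We first show that $f-\Phi_Lf$ has small averages along a typical face.

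\begin{lemma}\label{lem:rough}
Let $\mathcal G_\omega f\coloneqq\sup_{L\in\mathcal L}|G_{\omega,L}(f-\Phi_Lf)|$. Then
\[
\Big(2^{-d}\sum_\omega\|\mathcal G_\omega f\|_p^p\Big)^{1/p}\lesssim_pd\,\delta^{\kappa(p)/2}\|f\|_p.
\]
\end{lemma}

\begin{proof}
The vectors $\omega_i\be_i-\omega_1\be_1$, $2\le i\le d$, form a basis of a subgroup isomorphic to $\Z^{d-1}$. On each of its cosets we apply Lemma~\ref{lem:rot} with $\Gamma=[-1,1]^{d-1}$, which is allowed since $L\ge d$. Together with the one-dimensional maximal inequality for $\Phi_L$, this gives
\begin{equation}\label{eq:Gq}
\|\mathcal G_\omega\|_{q\to q}\lesssim_qd,\qquad q\in(1,\infty).
\end{equation}
We regard $(\omega,x)\mapsto\mathcal G_\omega f(x)$ as a function on $\{-1,1\}^d\times\Z^d$, with the uniform probability on the first factor. By \eqref{eq:interp}, it suffices to show that
\begin{equation}\label{eq:G2}
2^{-d}\sum_\omega\|\mathcal G_\omega f\|_2^2\lesssim d^2\delta\|f\|_2^2.
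\end{equation}

Write $\tau\coloneqq\|2\xi_1\|$ and
\[
\Xi_\omega\coloneqq\big\{\xi\in[-\pi,\pi]^d:\|\omega_i\xi_i-\omega_1\xi_1\|<\tau/2\text{ for }2\le i\le d\big\}.
\]
By the triangle inequality, $\|\xi_i-\omega_1\xi_1\|$ and $\|-\xi_i-\omega_1\xi_1\|$ cannot both be smaller than $\tau/2$. Thus, if $\xi\in\Xi_\omega$, then $\xi$ and $\omega_1$ determine $\omega$. In other words, each $\xi$ belongs to at most two of the sets $\Xi_\omega$. Let $f_\omega$ be the Fourier projection of $f$ onto $\Xi_\omega$. By \eqref{eq:Gq},
\[
2^{-d}\sum_\omega\|\mathcal G_\omega f_\omega\|_2^2\lesssim d^22^{-d}\|f\|_2^2\le d^2\delta\|f\|_2^2.
\]

It remains to treat $f-f_\omega$. The multiplier of $G_{\omega,L}-G_{\omega,L}\Phi_L$ equals
\[
\big(1-D_{\delta L}(2\xi_1)\big)\prod_{i=2}^dD_L(\omega_i\xi_i-\omega_1\xi_1),
\]
where $D_N(t)\coloneqq(2N+1)^{-1}\sum_{|m|\le N}e^{imt}$. We have $|D_N(t)|\le1$, $|D_N(t)|\lesssim(N\|t\|)^{-1}$, and $|1-D_N(t)|\le N\|t\|$. Hence, the multiplier vanishes if $\tau=0$, while for $\tau>0$ and $\xi\notin\Xi_\omega$ its modulus is $\lesssim\min\{\delta L\tau,(L\tau)^{-1}\}$. The squares of these minima sum over $L\in\mathcal L$ to $O(\delta)$. By Plancherel's theorem, $\|\mathcal G_\omega(f-f_\omega)\|_2^2\lesssim\delta\|f\|_2^2$ for every $\omega$, and \eqref{eq:G2} follows.
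\end{proof}

Next, we turn to the smooth part. For $n\ge1/\delta_0$ let $L_n$ be the largest power of two not exceeding $n/d^3$. Then $L_n\in\mathcal L$, and we define
\[
P_nf\coloneqq2^{-d}\sum_\omega A_{\omega,n}^{(2)}\Phi_{L_n}f,\qquad P_*f\coloneqq\sup_{n\ge1/\delta_0}P_n|f|.
\]
The enlarged faces stick out of the cross-polytope, so $P_n$ is not an average over a thin shell. However, the protruding parts can be assembled into thin shells of lower dimension.

\begin{lemma}\label{lem:smooth}
We have $\|P_*f\|_p\lesssim_p\|f\|_p$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $n\ge1/\delta_0$. Set $\ell\coloneqq\delta L_n$ and $R\coloneqq\lfloor3n/d^2\rfloor$, and note that $\delta_0n\le2\ell\le n/d^2$. The sets $\Delta_{\omega,n}^{(2)}+2t\be_1$, $|t|\le\ell$, lie in distinct parallel hyperplanes, so they are disjoint. Hence,
\[
P_nf(x)\le\frac1{2^d(2\ell+1)v_n}\sum_{(\omega,y)}f(x-y),
\]
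where the sum is over the pairs with $|\omega\cdot y-n|\le2\ell$ and $\omega_iy_i\ge-R$ for all $i\in[d]$.

For such a pair let $J\coloneqq\{i\in[d]:\omega_iy_i\le0\}$ and $j\coloneqq|J|$. Given $y$ and $J$, there are at most $2^j$ possible vectors $\omega$. Write $y=y'+y''$, where $y'$ is supported in $J$ and $y''$ in its complement $J^c$. Then $|y_i'|\le R$ for all $i$, and $\omega\cdot y=|y''|_1-|y'|_1$. Thus, $|y''|_1$ belongs to the interval
\[
I(y')\coloneqq\big\{m\in\Z:\big|m-n-|y'|_1\big|\le2\ell\big\}\subseteq[1,n+4n/d].
\]
In particular, $J\ne[d]$, and $|I(y')|=4\ell+1\ge2\delta_0n\ge\delta_0\max I(y')$. For $m\in I(y')$ we have $m+d\le n(1+5/d)$, so \eqref{eq:binomial} yields
\[
|S_m^{d-j}|\le2^{d-j}\frac{(m+d)^{d-j-1}}{(d-j-1)!}\le e^52^{d-j}(d/n)^jv_n.
\]

Let $\cT^{J^c}$ denote the operator $\cT_{\delta_0}^{d-j}$ acting in the variables indexed by $J^c$. Let $\cH_J$ be the composition of the one-dimensional centered Hardy--Littlewood maximal operators in the variables indexed by $J$, with $\cH_\emptyset$ being the identity. Summing first over $y''$, then over $y'$, and using $2R+1\le7n/d^2$, we obtain
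\[
P_nf(x)\lesssim\sum_{J\ne[d]}\Big(\frac dn\Big)^{|J|}\sum_{y'}\cT^{J^c}f(x-y')\le\sum_{J\ne[d]}\Big(\frac7d\Big)^{|J|}\cH_J\cT^{J^c}f(x).
\]
The right-hand side does not depend on $n$. By Theorem~\ref{T3} in dimension $d-|J|$ and by \eqref{eq:delta}, we have $\|\cT^{J^c}\|_{p\to p}\lesssim_pe^{|J|}$. Also, $\|\cH_J\|_{p\to p}\le C_p^{|J|}$ for some $C_p$ depending only on $p$. Consequently,
\[
\|P_*\|_{p\to p}\lesssim_p\sum_{J\subseteq[d]}\Big(\frac{7eC_p}d\Big)^{|J|}=\Big(1+\frac{7eC_p}d\Big)^d\lesssim_p1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $f\ge0$.

\smallskip\noindent{\bf 1) Construction of $F$.}
Let $g_\omega\coloneqq\mathcal G_\omega f$ and define $\mu$ by \eqref{eq:mu}. With $\gamma\coloneqq c(p)\kappa(p)/16$, Lemmas~\ref{lem:rot} and~\ref{lem:rough} give
\begin{equation}\label{eq:mu small}
\|\mu\|_p\lesssim_pd^3\delta^{\kappa(p)/2}\|f\|_p\lesssim_p2^{-\gamma d}\|f\|_p.
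\end{equation}
Set $\beta\coloneqq2^{\gamma d}$ and $k\coloneqq\lceil p/\gamma\rceil$. Note that $k>p$ and that $k$ depends only on $p$. Taking $F_1$ from Proposition~\ref{prop:narrow}, we define
\[
F\coloneqq\cT_{\delta_0}f+e\big(P_*f+2^{k-d}F_1+2\beta\mu\big).
\]
Each of the four terms has norm $\lesssim_p\|f\|_p$. This follows, in order, from Theorem~\ref{T3} with \eqref{eq:delta}, from Lemma~\ref{lem:smooth}, from $d^22^{d/p-d}\lesssim_p1$, and from \eqref{eq:mu small}.

\smallskip\noindent{\bf 2) Pointwise estimate.}
If $n\le1/\delta_0$, then $I=\{n\}$ is allowed in the definition of $\cT_{\delta_0}$, so $\cS_nf\le F$. Let now $n>1/\delta_0$ and $L=L_n$. Every vector $y$ in the support of the kernel of $G_{\omega,L}$ satisfies $\omega\cdot y=0$ and $\max_i|y_i|\le dL\le n/d^2$. Therefore, $\Delta_{\omega,n}^{(0)}\subseteq\Delta_{\omega,n}^{(1)}+y\subseteq\Delta_{\omega,n}^{(2)}$, and averaging over $y$ gives
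\[
A_{\omega,n}^{(0)}g\le A_{\omega,n}G_{\omega,L}g\le A_{\omega,n}^{(2)}g,\qquad g\ge0.
\]
Since $G_{\omega,L}f\le G_{\omega,L}\Phi_Lf+g_\omega$, we deduce that $A_{\omega,n}^{(0)}f\le A_{\omega,n}^{(2)}\Phi_Lf+A_{\omega,n}g_\omega$. We also have $A_{\omega,n}^{(0)}f\le A_{\omega,n}f$. Hence,
\[
A_{\omega,n}^{(0)}f\le A_{\omega,n}^{(2)}\Phi_Lf+\min\{A_{\omega,n}f,A_{\omega,n}g_\omega\}.
\]
We insert this into \eqref{eq:faces} and apply Lemma~\ref{lem:bn} to the minima, which yields
\[
e^{-1}\cS_nf\le P_nf+2^{k-d}\max_\omega A_{\omega,n}f+2^{1-d}\Br_k[A_{\omega,n}g_\omega].
\]

\smallskip\noindent{\bf 3) Estimate of the error.}
Comparing the last inequality with the definition of $F$, we get
\[
(\cS_nf-F)_+\lesssim_p2^{-d}\max_\omega(A_{\omega,n}f-F_1)_++\big(2^{-d}\Br_k[A_{\omega,n}g_\omega]-\beta\mu\big)_+.
\]
By \eqref{eq:narrow}, the first term has norm $\lesssim_p2^{-d}\|f\|_p$. By Proposition~\ref{prop:broad} and \eqref{eq:mu small}, the norm of the second term is at most
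\[
\beta^{1-k/p}\|\mu\|_p\lesssim_p\beta^{-k/p}\|f\|_p\le2^{-d}\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Now $d\in\N$ is arbitrary. It suffices to consider finite sets $E$, since the lower bound for them shows that the norm is infinite whenever $E$ is infinite.

\smallskip\noindent{\bf 1) Upper bound.}
With $F$ from Theorem~\ref{T2}, we have
\[
\cS_{*,E}f\le F+\Big(\sum_{n\in E}(|\cS_nf|-F)_+^p\Big)^{1/p}.
\]
Hence, $\|\cS_{*,E}f\|_p\lesssim_p(1+2^{-d}|E|^{1/p})\|f\|_p$.

\smallskip\noindent{\bf 2) Lower bound.}
Testing on indicator functions of large cubes shows that the norm is at least $1$. For the other bound, let $N\coloneqq\max E$, take an integer $R>N$, and let $f$ be the indicator function of
\[
\{x\in\Z^d:x_1+\dots+x_d=0\text{ and }|x_2|,\dots,|x_d|\le R\}.
\]
Then $\|f\|_p^p=(2R+1)^{d-1}$. Suppose that $x_1+\dots+x_d=n\in E$ and $|x_2|,\dots,|x_d|\le R-N$. Then $f(x-y)=1$ for every $y\in S_n$ with nonnegative coordinates. By symmetry, such $y$ make up a proportion at least $2^{-d}$ of $S_n$, so $\cS_{*,E}f(x)\ge2^{-d}$. The number of these points $x$ is $|E|(2R-2N+1)^{d-1}$. Letting $R\to\infty$, we obtain $\|\cS_{*,E}\|_{p\to p}\ge2^{-d}|E|^{1/p}$.
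\end{proof}

\end{document}
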